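# Almost ballistic population dynamics in a random force field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a population that diffuses in a one-dimensional Sinai force field and multiplies at a rate that is random in space and time. Simulations and a Flory argument have suggested that its center of mass moves as $t^{1/2}$. We prove, for the lattice model, that this law fails at large times. The root mean square of the center of mass exceeds $t^{3/4}$, up to logarithms, at all large times, and equals $t$, up to logarithms, along a sequence of times. The diffusion exponent, if it exists, is therefore $1$. The last conclusion also holds for fractional Brownian potentials with any Hurst exponent.

---

A static random force and a fluctuating growth rate act on a diffusing population in opposite ways. In one dimension the force builds barriers and confines a walker to distances of order $\log^2 t$ [1,2]. The growth rate rewards lineages that stray, and produces the $t^{2/3}$ wandering of directed polymers (DP) [3]. Giardina, Bouchaud and Mézard (GBM) combined the two [4]. From simulations and a Flory argument they proposed an intermediate law $x_{cm}\sim t^\nu$ with $\nu\simeq1/2$, and $\nu=1/(1+2H)$ for a potential with Hurst exponent $H>1/4$. We know of no later determination of this exponent, and of no rigorous bound on it.

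We show that a different mechanism takes over at large times. The growth rate of a trapped population depends on the shape of the trap, so the population migrates to rare, well-shaped traps. Such migration is familiar for static growth rates (columnar disorder), where it gives displacements $t/(\log t)^{a}$ [5,6]. Columnar and point disorder have been studied together in [7], and atypical regions are known to govern polymers on some random graphs [8]. A force, however, only moves individuals around, and it is not clear how to change it so as to increase growth. Our proof never identifies the best traps. It shows that a good trap can always be improved, either by changing one force slightly or by placing a second trap next to it.

Like GBM in their simulations, we discretize space and time. We use Sinai's walk with DP weights:

$$
P(x,t+1)=e^{\beta\eta(x,t+1)}\big[\omega_{x-1}P(x-1,t)+(1-\omega_{x+1})P(x+1,t)\big],\qquad \omega_x=\frac{e^{F_x}}{2\cosh F_x},
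\tag{1}
$$

with $P(x,0)=\delta_{x,0}$. The $\eta(x,t)$ are independent standard Gaussians, and the $F_x$ are independent centered Gaussians of variance $\sigma^2$. The parameters $\beta,\sigma>0$ are arbitrary. Put

$$
Z(t)=\sum_xP(x,t),\quad \rho_t=\frac{P(\cdot,t)}{Z(t)},\quad x_{cm}(t)=\sum_x x\rho_t(x),\quad X_q(t)=\big\langle|x_{cm}(t)|^q\big\rangle_{F,\eta}^{1/q}.
$$

The quantity studied by GBM is $X_2$.

**Theorem 1.** *Fix $q>0$. There is a constant $C$ such that the following hold.*

*(a) For all large $t$,*
$$
t^{(q+1)/(q+2)}(\log t)^{-C}\le X_q(t)\le 2t(\log t)^{-1/5}.
$$

*(b) For every large $L$ there is a nonrandom time $t\in[L,L^2(\log L)^C]$ at which $X_q(t)\ge t(\log t)^{-C}$. At this time, with probability $1-o(1)$, all but a fraction $2e^{-\sqrt t}$ of the population lies in*
$$
t(\log t)^{-75}<|x|\le t(\log t)^{-1/5}.
$$

*(c) There is a number $\gamma^*$, depending on $\beta$ but not on $\sigma$, such that with probability $1-o(1)$,*
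$$
t(\log t)^{-55}\le\gamma^*t-\log Z(t)\le3t(\log t)^{-1/4}.
$$

For $q=2$ the lower exponent in (a) is $3/4$. This exceeds even the DP value $2/3$, so the motion is not intermediate between the Sinai and DP laws. By (b), no exponent other than $1$ is possible.

**Theorem 2.** *Let instead $F_x=\sigma[B_H(x)-B_H(x-1)]$, where $B_H$ is a fractional Brownian motion and $0<H<1$. Then $\limsup_{t\to\infty}\log X_q(t)/\log t=1$ for every $q>0$.*

Below, $E$ and $\Pr_\eta$ refer to the noise $\eta$ at fixed forces, and $\Pr_F$ refers to the forces. The positive constants $c,C$ may change from line to line. They never depend on the realization of the forces.

We begin by writing (1) as a sum over paths. Call $\{x,x+1\}$ the bond $x$, and give it the symmetric amplitude $w_x=\sqrt{\omega_x(1-\omega_{x+1})}\le1$. If $|F_x|,|F_{x+1}|\le h$ with $h\ge1$, then $w_x\ge e^{-3h}$. The weight of a path $(Y_0,\dots,Y_T)$ is the product of the amplitudes of its steps, times $\exp[\beta\sum_{s=1}^T\eta(Y_s,s)]$.

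Let $K(\mathcal A)$ be the total weight of a family $\mathcal A$ of paths. Write $K_T(x,y)$ for the paths from $x$ to $y$ in $T$ steps, and $K_T^I(x,y)$ for those that stay in $I$. Then

$$
P(y,t)=e^{\Phi(y)}K_t(0,y),\qquad \Phi(0)=0,\quad \Phi(x+1)-\Phi(x)=\tfrac12\Big[F_x+F_{x+1}+\log\frac{\cosh F_{x+1}}{\cosh F_x}\Big].
\tag{2}
$$

For a closed path, the product of the amplitudes equals the product of the jump probabilities.

For paths of $T$ steps, $\log K(\mathcal A)$ is a $\beta\sqrt T$-Lipschitz function of $\eta$. Gaussian concentration [9] says that it is sub-Gaussian with variance parameter $\beta^2T$. In particular,

$$
\Pr\nolimits_\eta\big(|\log K(\mathcal A)-E\log K(\mathcal A)|\ge u\big)\le2e^{-u^2/(2\beta^2T)}.
\tag{3}
$$

If $\mathcal A$ is covered by $N$ families $\mathcal A_i$, the maximal inequality for sub-Gaussian variables gives

$$
E\log K(\mathcal A)\le\max_iE\log K(\mathcal A_i)+\beta\sqrt{2T\log N}+\log N.
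\tag{4}
$$

Consider first a population confined to a *box*, that is, a finite interval $I$, in which the forces are fixed and arbitrary. By superadditivity we can define its growth rate

$$
\gamma(I)=\lim_{T\ \mathrm{even}}\frac1TE\log K^I_T(x,x)=\sup_{T\ \mathrm{even}}\frac1TE\log K^I_T(x,x),
$$

with $\gamma(I)=-\infty$ for a single site. This rate does not depend on $x\in I$, increases with $I$, and involves only the forces in $I$. It is at most $\beta^2/2$ by Jensen's inequality. It changes by at most $2s$ if each force changes by at most $s$. We define

$$
\gamma^*=\sup\{\gamma(I):\ \text{all boxes and all real values of the forces}\}.
$$

**Lemma 1.** *Let $I$ have $m\ge2$ sites and let $K^I_T(x,y)>0$. Then $E\log K_T^I(x,y)\le\gamma(I)T$. If $|F|\le h$ on $I$, with $h\ge1$, then also $E\log K_T^I(x,y)\ge\gamma(I)T-Chm$.*

*Proof.* By time reversal, $K^I_T(x,y)$ and $K^I_T(y,x)$ have the same law. Concatenation gives $2E\log K_T^I(x,y)\le E\log K^I_{2T}(x,x)\le2T\gamma(I)$.

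For the lower bound, a single path suffices if $T<2m$. Otherwise write $T=m+n+m'$, with $n$ even and $m'\in\{m,m+1\}$. Let $\Sigma_n$ be the sum of $K_n^I(u,v)$ over the sites $u,v\in I$ with the parity of $x+m$. The sequence $E\log\Sigma_n$ is subadditive and dominates $E\log K_n^I(u,u)$. Hence $E\log\Sigma_n\ge\gamma(I)n$.

Choose the pair $(u,v)$ of largest weight during the middle $n$ steps. Its weight is at least $\Sigma_n/m^2$. Join $x$ to $u$, and $v$ to $y$, by fixed paths of $m$ and $m'$ steps. The noise on these paths is independent of $(u,v)$, so they cost at most $3h(2m+1)$ on average. ∎

Two boxes grow faster than one, because the population can follow whichever is luckier. This is a form of the proliferation assisted crossing of GBM. The lower bound on fluctuations comes from a uniform shift of the noise, as in [10].

**Lemma 2.** *Let $A,A'$ be adjacent boxes of $m\ge2$ sites each, on which $|F|\le h$ with $h\ge1$. If $\gamma(A),\gamma(A')\ge b$, then $\gamma(A\cup A')\ge b+c/(hm^2)$.*

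*Proof.* Let $x\in A$, $x+1\in A'$, and let $T$ be even. Put $V=\log K^A_{T+2}(x,x)$. Let $V'$ be the log-weight of the paths that step from $x$ to $x+1$, make a loop of $T$ steps in $A'$, and step back. By Lemma 1, both have mean at least $b(T+2)-Chm$.

Let $\bar\eta$ be the average of the $mT$ noise variables in $A'$ at times $2,\dots,T+1$. It is independent of their deviations from $\bar\eta$, and of the rest of the noise. It does not enter $V$, and it enters $V'$ as an additive term $\beta T\bar\eta$ of variance $\beta^2T/m$. Therefore $E|V-V'|\ge c\sqrt{T/m}$, and

$$
(T+2)\gamma(A\cup A')\ge E\max(V,V')\ge b(T+2)-Chm+\tfrac c2\sqrt{T/m}.
$$

Take $T$ to be a large constant times $h^2m^3$. ∎

We next introduce the flux of lineages. Sample a loop of $T$ steps in $I$, based at a fixed site, with probability proportional to its weight. Let $N_x$ be its number of steps from $x$ to $x+1$, which equals its number of steps back. Let $j_x$ be the limit, along a subsequence of even $T$ common to all $x$, of the average of $N_x/T$ over loops and noise. Then $j_x=0$ for bonds not contained in $I$, and $\sum_xj_x=1/2$.

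Bonds that carry little flux can be cut. The proof uses the usual coarse graining of a path in time (see for example [11]).

**Lemma 3.** *Let $S$ be a set of bonds with $\sum_{x\in S}j_x\le\epsilon$, where $0<\epsilon\le1/100$. Removing $S$ splits $I$ into pieces, one of which has growth rate at least $\gamma(I)-C\epsilon^{1/3}$.*

*Proof.* Let $\gamma_S\le\gamma(I)$ be the largest growth rate of a piece. Let $\mathcal A$ be the family of loops with at most $10\epsilon T$ steps across $S$. For large $T$ in the subsequence, the mean number of such steps is at most $5\epsilon T/2$. By Markov's inequality, applied twice, $\mathcal A$ carries half of the total weight with probability at least $1/2$. Then (3) gives $E\log K(\mathcal A)\ge\gamma(I)T-o(T)$.

Divide time into intervals of length $\tau=\lfloor1/(20\epsilon)\rfloor$, the last possibly shorter. Classify the loops of $\mathcal A$ by their positions at the division times, and by the set of intervals in which they cross $S$. There are at most $(2\tau+2)^{\lceil T/\tau\rceil}$ classes. The intervals with a crossing have total length at most $T/2$. By Lemma 1, each class has mean log-weight at most $T[\gamma(I)+\gamma_S]/2$. Now (4) gives $\gamma(I)-\gamma_S\le C\sqrt{(\log\tau)/\tau}\le C\epsilon^{1/3}$. ∎

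For any $\ell\ge100$, some residue class of bonds modulo $\ell$ carries flux at most $1/\ell$. Hence

$$
\text{every box } I \text{ contains a box } J \text{ of at most } \ell \text{ sites with } \gamma(J)\ge\gamma(I)-C\ell^{-1/3}.
\tag{5}
$$

We now compare the jumps of the lineages with those of a free walker. Put

$$
g_x=j_x-j_{x-1}-(j_x+j_{x-1})\tanh F_x=2\big[(1-\omega_x)j_x-\omega_xj_{x-1}\big].
$$

If $g_x\ne0$, it pays to move $\omega_x$ towards the frequency with which the lineages actually jump to the right. This is the re-estimation step of Baum and co-workers [12].

**Lemma 4.** *Let $D\subset I$ and $s>0$. Replacing $F_x$ by $F_x+s\,\mathrm{sgn}(g_x)$ for all $x\in D$ increases $\gamma(I)$ by at least $s\sum_{x\in D}|g_x|-s^2/2$.*

*Proof.* Shifts $F_x\to F_x+s_x$ multiply the weight of a loop by the exponential of

$$
\sum_x\Big[s_x(N_x-N_{x-1})-(N_x+N_{x-1})\log\frac{\cosh(F_x+s_x)}{\cosh F_x}\Big].
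$$

Apply Jensen's inequality, and use $(\log\cosh)''\le1$ and $\sum_x(j_x+j_{x-1})=1$. ∎

If instead the $g_x$ are small, the flux is close to thermal equilibrium, and so it is small at the top of a barrier. Define the potential by $U_x-U_{x-1}=-2F_x$. The definition of $g_x$ can be rewritten as

$$
j_xe^{U_x}-j_{x-1}e^{U_{x-1}}=\tfrac12g_x\big(e^{U_x}+e^{U_{x-1}}\big).
$$

Let $B$ be any interval, and let $v$ and $u$ be points of $B$ where $U$ is largest and smallest. We call the bond $v$ the *summit* of $B$. Summing the last identity between $u$ and $v$ gives

$$
j_v\le j_ue^{-(U_v-U_u)}+\sum_{x\in B}|g_x|.
\tag{6}
$$

We now return to random forces. Given a large scale $L$, set $\lambda=\log L$ and $m=\lceil\lambda^4\rceil$. Divide $\mathbb Z$ into consecutive blocks $B_k$ of $m$ sites. A block is *$L$-regular* if $|F|\le\lambda$ on it and $\max U-\min U\ge\lambda$ on it. A box is $L$-regular if all blocks that meet it are.

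A block contains at least $c\lambda^2$ disjoint stretches of $\lceil\lambda^2\rceil$ sites. Across each of them, $U$ changes by at least $\lambda$ with probability at least $c$. Together with the Gaussian tail of $F$, this gives

$$
\Pr\nolimits_F(\text{a given block is not } L\text{-regular})\le e^{-c\lambda^2}.
\tag{7}
$$

**Lemma 5.** *For large $L$:*

*(a) Every $L$-regular box $I$ has $\gamma(I)\le\gamma^*-c\lambda^{-54}$.*

*(b) $\Pr_F\big(\gamma([1,L])<\gamma^*-\lambda^{-1/4}\big)\le\exp(-L^{1/3})$.*

*Proof.* (a) Put $G=\sum_x|g_x|$ and $\delta=1/(\lambda m^2)$, which is of order $\lambda^{-9}$. Let $c_1$ be a small constant. If $G\ge c_1\delta^3$, Lemma 4 with $s=G$ gives $\gamma^*\ge\gamma(I)+c_1^2\delta^6/2$.

Otherwise, by (6), the summits of all blocks carry total flux at most $G+1/L\le2c_1\delta^3$. Cut them all. Lemma 3 gives a piece $J$ of at most $2m$ sites with $\gamma(J)\ge\gamma(I)-Cc_1^{1/3}\delta$. Lemma 2, applied to two copies of $J$, gives $\gamma^*\ge\gamma(J)+c\delta$. For small $c_1$ we obtain $\gamma^*-\gamma(I)\ge c\delta/2$.

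(b) Let $\ell=\lfloor\lambda^{4/5}\rfloor$. By (5), some configuration of $\ell$ forces has growth rate at least $\gamma^*-C\ell^{-1/3}$. Truncate these forces to $[-\log\ell,\log\ell]$. Each jump probability is multiplied by at least $1-\ell^{-2}$, so the rate drops by at most $2\ell^{-2}$. Changing each force by at most $1/\ell$ costs at most $2/\ell$ more.

A box of $\ell$ sites therefore has rate at least $\gamma^*-\lambda^{-1/4}$ with probability at least $\exp(-C\ell\log^2\ell)\ge L^{-1/2}$. The interval $[1,L]$ contains $\lfloor L/\ell\rfloor$ independent such boxes. ∎

Let $b(L)$ be a median of $\gamma([1,L])$. Lemma 5 gives $b(L)\ge\gamma^*-\lambda^{-1/4}$. Disjoint boxes are independent, so

$$
\Pr\nolimits_F\big(\gamma([1,n])>b(L)\big)\le\frac1{\lfloor L/n\rfloor}\quad(n\le L),\qquad \Pr\nolimits_F\big(\gamma([1,n])<b(L)\big)\le2^{-\lfloor n/L\rfloor}.
\tag{8}
$$

The main step is to show that $b(L)$ cannot stay flat for long: an appreciably better trap occurs within a distance of about $L^2$.

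**Lemma 6.** *For large $L$ and $\ell=\lceil\lambda^{200}\rceil$,*
$$
\Pr\nolimits_F\big(\gamma([1,\ell])\ge b(L)+\lambda^{-67}\big)\ge L^{-2}\lambda^{-C}.
$$

*Proof.* Put $I=[1,\ell]$ and $b'=b(L)-C\ell^{-1/3}$. By (5) and a union bound over positions in $[1,L]$, we have $\Pr_F(\gamma(I)\ge b')\ge1/(2L)$.

Call a pair of consecutive blocks *good* if $\gamma(B_k\cup B_{k+1})\ge\gamma^*-3\lambda^{-1/4}$. Let $L_0=\exp(\lambda^{1/250})$. Since $54/250<1/4$, Lemma 5(a) shows that a good pair is not $L_0$-regular. By (7), a pair is good with probability at most $p=\exp(-c\lambda^{1/125})$.

Pairs whose indices $k$ have the same parity are independent. So the probability that more than $2\lambda$ good pairs meet $I$ is at most $2(\ell p)^\lambda=o(1/L)$. Consequently, with probability at least $1/(3L)$, all of the following hold:

- $\gamma(I)\ge b'$;
- $I$ is $L$-regular;
- at most $2\lambda$ good pairs meet $I$.

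On this event, mark the blocks $B_{k-1},\dots,B_{k+2}$ for each good pair $B_k\cup B_{k+1}$ that meets $I$. The marked blocks contain at most $9\lambda^5$ sites. One of the following two cases occurs with probability at least $1/(6L)$.

*Case 1: some marked site has $|g_x|>\lambda^{-33}$.* By Lemma 4, shifting that one force by $\pm\lambda^{-33}$ raises $\gamma(I)$ to at least

$$
b'+\tfrac12\lambda^{-66}\ge b(L)+\lambda^{-67}.
$$

There are at most $2\ell$ choices of site and sign, so one fixed choice works on an event of probability at least $1/(12L\ell)$. Since $|F_x|\le\lambda$, this shift multiplies the Gaussian density by at least $1/2$. The shifted event has probability at least $1/(24L\ell)$, which proves the claim in this case.

*Case 2: all marked sites have $|g_x|\le\lambda^{-33}$.* By (6), the summits of the marked blocks carry total flux at most $10\lambda^{-28}$. Cut them. Lemma 3 gives a piece $J$ with

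$$
\gamma(J)\ge b'':=b'-C\lambda^{-28/3}\ge\gamma^*-2\lambda^{-1/4}.
$$

By (5), $J$ contains a box of at most $m$ sites with rate at least $\gamma^*-3\lambda^{-1/4}$. That box lies in a pair of consecutive blocks, and this pair is good. The summits in and next to the pair have been cut, so $J$ has at most $2m$ sites.

Enlarge $J$ within $I$ to exactly $2m$ sites. A union bound over its position gives

$$
\Pr\nolimits_F\big(\gamma([1,2m])\ge b''\ \text{ and }\ |F|\le\lambda\text{ on }[1,2m]\big)\ge\frac1{6L\ell}.
$$

With probability at least $(6L\ell)^{-2}$, this occurs for both $[1,2m]$ and $[2m+1,4m]$. Lemma 2 then gives $\gamma(I)\ge b''+c\lambda^{-9}\ge b(L)+\lambda^{-67}$. ∎

It remains to turn differences of growth rates into motion. Set $H=1/2$ for independent forces. Call the forces *moderate at time $t$* if $|F_x|\le\log t$ and $|\Phi(x)|\le t^H\log t$ for all $|x|\le t$. By (2) and Gaussian tails, this fails with probability at most $e^{-c\log^2t}$. Put

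$$
W=\max_yE\log K_t(0,y).
$$

For moderate forces, (2) and (3) show that, outside a set of noise probability $e^{-c\log^2t}$, a given family $\mathcal A$ of paths from the origin contributes a fraction of $Z(t)$ at most

$$
\exp\big[E\log K(\mathcal A)-W+Ct^{\max(H,1/2)}\log t\big].
\tag{9}
$$

**Lemma 7.** *Fix $A>0$ and $\kappa>\max(H,1/2)$, and let $\theta=(\log t)^{-A}$. Let $R\ge t^\kappa$ and $R'\le\theta t/\log^2t$ be integers. Suppose that the forces are moderate and*
$$
\gamma([-R',R'])\ge\gamma([-2R,2R])+\theta.
$$
*Then, for large $t$, $\sum_{|x|\le R}\rho_t(x)\le e^{-\sqrt t}$ with noise probability at least $1-e^{-c\log^2t}$.*

*Proof.* Put $\gamma_0=\gamma([-2R,2R])$. Lemma 1 gives $W\ge(\gamma_0+\theta)t-o(\theta t)$. We cover the paths ending in $[-R,R]$ by $O(t^5)$ classes, each of mean log-weight at most $W-c\theta R$. The claim then follows from (4) and (9).

Let $I$ be the range of the path. If $\gamma(I)\le\gamma_0+\theta/2$, classify the path by $I$ and its endpoint. By Lemma 1, such a class has mean log-weight at most $(\gamma_0+\theta/2)t\le W-\theta t/3$.

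Otherwise, by (5), $I$ contains a box $J$ of at most $\lceil\theta^{-4}\rceil$ sites with $\gamma(J)\ge\gamma_0+\theta/4$. This box has a site $y$ outside $[-2R,2R]$, and the path visits $y$ at some time $r$. Let $s\ge r$ be the last time at which the path is outside $[-2R,2R]$, and let $z$ be its position then. Note that $t-s>R$. Classify the path by $(y,r,z,s)$ and its endpoint. The mean log-weight of the class is at most

$$
E\log K_r(0,y)+E\log K_{s-r}(y,z)+\gamma_0(t-s)+3\log t.
$$

Compare this with the paths that spend the time $t-s$ in $J$ instead. They go from $0$ to $y$ in $r$ steps, make a loop in $J$ of even length $t-s$ or $t-s-1$, and go to $z$ in $s-r$ steps. They then take one more step if needed. The noise is independent at different times and stationary, so Lemma 1 gives

$$
W\ge E\log K_r(0,y)+E\log K_{s-r}(y,z)+\gamma(J)(t-s)-C\theta^{-4}\log t.
$$

The difference between the two bounds is at least $\theta R/5$. ∎

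A population far from the origin could still have a small center of mass if it were balanced between left and right. A small shift of the noise destroys such a balance.

**Lemma 8.** *Fix the forces and $R\ge20$. If $E\sum_{|x|>R}\rho_t(x)\ge1/2$, then $E|x_{cm}(t)|^q\ge cR^q(\log t)^{-q-2}$.*

*Proof.* Some dyadic shell $D=(r,2r]$ with $R\le r\le t$, or its mirror image, has $E\rho_t(D)\ge2\mu$, where $\mu=c/\log t$. We may assume it is $D$. Then $\Pr_\eta(\rho_t(D)\ge\mu)\ge\mu$.

Let $n=\lfloor r/4\rfloor$, and let $Q$ be the set of points $(x,s)$ with $3r/4\le x\le9r/4$ and $t-n<s\le t$. Add $u/(\beta n)$ to the noise on $Q$, for $0\le u\le1$. This shift has Euclidean norm at most $C$. It multiplies the weight of a path by $e^{uN}$, where $N\in[0,1]$ is the fraction of its last $n$ positions that lie in $Q$.

Paths ending in $D$ have $N=1$, so $\rho_t(D)$ does not decrease with $u$. Paths with $N>0$ end at $Y_t\ge r/2$. Write $[\,\cdot\,]$ for the average over lineages. On the event $\rho_t(D)\ge\mu$,

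$$
\frac{dx_{cm}}{du}=[(Y_t-x_{cm})N]\ge\frac{r\mu}4\qquad\text{whenever } x_{cm}\le r/4.
$$

Hence $|x_{cm}|\ge r\mu/16$ at $u=0$ or at $u=1$. Let $p$ be the probability of this inequality at $u=0$. By the Gaussian change of measure and Cauchy–Schwarz, its probability at $u=1$ is at most $C\sqrt p$. Thus $\mu\le p+C\sqrt p$, and $p\ge c\mu^2$. ∎

*Proof of the lower bound in Theorem 1(a).* Put

$$
L=\lceil t^{(q+1)/(q+2)}\rceil,\qquad\theta=(\log t)^{-68},\qquad R'=\lfloor t(\log t)^{-70}\rfloor.
$$

Suppose first that $b(R')\ge b(L)+\theta$, and take $R=\lfloor L/100\rfloor$. By (8), with probability at least $1/2-1/20$ we have both $\gamma([1,R'])\ge b(R')$ and $\gamma([-2R,2R])\le b(L)$. Lemmas 7 and 8 give $X_q^q\ge L^q(\log t)^{-C}$.

Suppose instead that $b(R')<b(L)+\theta$, and take $R=\lfloor R'/100\rfloor$. Now $b(L)+(\log L)^{-67}\ge b(R')+\theta$. Apply Lemma 6 to disjoint boxes in $(R'/2,R']$. Since $t\le L^2$, one of them has rate at least $b(R')+\theta$ with probability at least $tL^{-2}(\log t)^{-C}$. Independently, $\gamma([-2R,2R])\le b(R')$ with probability at least $19/20$. Lemmas 7 and 8 give $X_q^q\ge t^{q+1}L^{-2}(\log t)^{-C}$.

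In both cases the probability of non-moderate forces is negligible. Our choice of $L$ makes both bounds equal to $t^{q(q+1)/(q+2)}$, up to logarithms. ∎

*Proof of Theorem 1(c) and the upper bound in (a).* Here let $\lambda=\log t$. Apply Lemma 5(b) and Lemma 1 to the box $[0,\lfloor t/\lambda^2\rfloor]$. Except with probability $e^{-c\lambda^2}$,

$$
W\ge\gamma^*t-2t\lambda^{-1/4}.
\tag{10}
$$

With similar probability the box $[-t,t]$ is $t$-regular, and then $W\le\gamma^*t-ct\lambda^{-54}$ by Lemmas 1 and 5(a). By (2)–(4), $\log Z(t)=W+O(\sqrt t\log t)$ with probability $1-o(1)$. This proves (c).

Now put $v=\lambda^{-1/5}$ and $\tau=\lceil\lambda\rceil$, and divide $[1,vt]$ into cells of $\tau$ sites, discarding any remainder. Call a cell *poor* if its union with its two neighbors is $\lambda$-regular. By Lemma 5(a), this union then has rate at most $\gamma^*-c(\log\lambda)^{-54}$. By (7) and Markov's inequality, at least half of the cells are poor, except with probability $\exp[-c(\log\lambda)^2]$. This is smaller than any power of $1/\lambda$.

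Classify the paths ending beyond $vt$ by their positions at multiples of $\tau$ and at time $t$. Every cell contains one of these positions, and during the next $\tau$ steps the path stays in that cell and its neighbors. By Lemma 1 and (4), these paths have mean log-weight at most

$$
\gamma^*t-cvt(\log\lambda)^{-54}+t\lambda^{-1/3}.
$$

The same holds for paths ending below $-vt$. Since $v(\log\lambda)^{-54}\gg\lambda^{-1/4}$, (9) and (10) show that the fraction of the population outside $[-vt,vt]$ is at most $e^{-\sqrt t}$. The exceptional probability is $o(v^q)$, and $|x_{cm}|\le t$ always. Hence $X_q\le2vt$. ∎

*Proof of Theorem 1(b).* Let $\lambda=\log L$. By Lemma 6 and independence, $b(2^KL)\ge b(L)+\lambda^{-67}$ for some $K$ with $2^K\le L\lambda^C$. Since $K\le2\lambda$, some $L'=2^kL$ with $0\le k<K$ satisfies $b(2L')\ge b(L')+\lambda^{-69}$. Take

$$
t=\lceil L'\lambda^{73}\rceil,\qquad R=\lfloor L'/\lambda\rfloor,\qquad R'=2L'\lceil\lambda\rceil,\qquad\theta=(\log t)^{-69}.
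$$

Then $\lambda\le\log t\le3\lambda$, $R'\le\theta t/\log^2t$ and $R\ge t(\log t)^{-75}$. By (8), with probability $1-o(1)$ we have $\gamma([1,R'])\ge b(2L')$ and $\gamma([-2R,2R])\le b(L')$. Lemmas 7 and 8 give the lower bounds. The upper bound on the position was proved above. ∎

The case of a fractional potential requires little more, because Lemmas 1–4, 7 and 8 hold for fixed forces.

*Proof of Theorem 2.* Use blocks of $m=\lceil\lambda^{2+1/H}\rceil$ sites. In the Mandelbrot–Van Ness representation [13], conditionally on the driving noise up to $x$, the increment $B_H(x+n)-B_H(x)$ is Gaussian with variance $c_Hn^{2H}$, where $c_H>0$. So across each stretch of $\lceil\lambda^{1/H}\rceil$ sites, $U$ changes by at least $\lambda$ with conditional probability at least $c$. Thus (7) still holds, and the proof of Lemma 5(a) gives a gap $c(\lambda m^2)^{-6}$.

Put $\Gamma_k=\gamma([-2^k,2^k])$. It follows that $\langle\gamma^*-\Gamma_k\rangle_F\ge k^{-A}$ for some $A>0$ and all large $k$.

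On the other hand, the forces are ergodic and have nondegenerate finite-dimensional Gaussian laws. Every finite configuration is therefore approximated somewhere, and $\Gamma_k\uparrow\gamma^*$ almost surely. Moreover,

$$
-3(1+|F_0|+|F_1|)\le\Gamma_k\le\beta^2/2,
$$

so the convergence also holds in mean. These two facts force $\langle\Gamma_{k+1}-\Gamma_k\rangle_F\ge k^{-A-2}$ for infinitely many $k$.

The increments have bounded second moments. For those $k$, Cauchy–Schwarz gives

$$
\Pr\nolimits_F\big(\Gamma_{k+1}-\Gamma_k\ge\tfrac12k^{-A-2}\big)\ge ck^{-2A-4}.
$$

Apply Lemmas 7 and 8 with $R=2^{k-1}$, $R'=2^{k+1}$, $t=\lceil2^kk^{A+6}\rceil$ and $\theta=(\log t)^{-A-3}$. We obtain $X_q(t)\ge t(\log t)^{-C}$ along this sequence. Since $X_q(t)\le t$, the theorem follows. ∎

To conclude, the Flory laws $\nu=1/2$ and $\nu=1/(1+2H)$ do not describe model (1) at large times. However weak the noise or the force, the population keeps leaving its trap for a better and more distant one. For independent forces, its asymptotic growth rate does not depend on their strength at all. Our bounds are asymptotic and their logarithmic powers are far from optimal, so the Flory laws may well describe the times accessible to simulation.

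Several questions remain. We have not proved that the exponent exists. For independent forces we know only that

$$
\frac34\le\liminf_{t\to\infty}\frac{\log X_2(t)}{\log t}\le\limsup_{t\to\infty}\frac{\log X_2(t)}{\log t}=1.
$$

The loss comes from Case 2 of Lemma 6, where asking for two good traps squares a probability. Replacing $L^{-2}$ there by $L^{-1-o(1)}$ would give exponent $1$ at all times. It would also be interesting to identify $\gamma^*$, to treat the continuum equation of GBM, and to study non-gradient forces in $d\ge2$, where the reversibility used in (2) is lost.

---

[1] Ya. G. Sinai, Theory Probab. Appl. **27**, 256 (1982).

[2] J.-P. Bouchaud and A. Georges, Phys. Rep. **195**, 127 (1990).

[3] T. Halpin-Healy and Y.-C. Zhang, Phys. Rep. **254**, 215 (1995).

[4] I. Giardina, J.-P. Bouchaud and M. Mézard, arXiv:cond-mat/0005187; J. Phys. A **34**, L245 (2001).

[5] J. Krug and T. Halpin-Healy, J. Phys. I France **3**, 2179 (1993).

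[6] A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media* (Springer, 1998).

[7] I. Arsenin, T. Halpin-Healy and J. Krug, Phys. Rev. E **49**, R3561 (1994); A. Krajenbrink, P. Le Doussal and N. O'Connell, arXiv:2009.11284.

[8] C. Cosco, I. Seroussi and O. Zeitouni, arXiv:2010.09503; M. Nitzschner, arXiv:2205.06206; F. Cottini and M. Nitzschner, arXiv:2510.24532.

[9] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford, 2013), Sec. 2.5 and Theorems 5.5–5.6. If $f$ is an $\ell$-Lipschitz function of independent standard Gaussians, then $Ee^{s(f-Ef)}\le e^{s^2\ell^2/2}$ for all real $s$.

[10] J. Wehr and M. Aizenman, J. Stat. Phys. **60**, 287 (1990); S. Chatterjee, Ann. Probab. **47**, 2140 (2019).

[11] K. S. Alexander and N. Zygouras, Electron. J. Probab. **18**, no. 5 (2013).

[12] L. E. Baum, T. Petrie, G. Soules and N. Weiss, Ann. Math. Statist. **41**, 164 (1970).

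[13] B. B. Mandelbrot and J. W. Van Ness, SIAM Rev. **10**, 422 (1968).
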